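# Latent Shocks in a Nonlinear World: When the Bad and the Ugly Make Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macroeconomic shocks that cannot be measured are often identified from heteroskedasticity or from non-Gaussianity. Each approach is known to fail when the structural model is nonlinear. We show that their combination survives. For independent, invertible shocks in a broad fat-tailed class, two volatility regimes generically identify a positively weighted average of the dynamic causal effects of every shock. The number of shocks is arbitrary, and no functional form is imposed. The shocks themselves remain unidentified. Instruments come instead from the connected components of the set on which one regime is likely. For symmetric shocks, a converse determines exactly which states of the economy a robust instrument can put weight on. For two Gaussian shocks that become more volatile together in a larger system, there are none.

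## 1 Introduction

Few of the shocks that drive macroeconomic models can be measured directly. Lacking a measure or a proxy, researchers often extract shocks from the distribution of the data. They use changes in volatility (Sentana and Fiorentini, 2001; Rigobon, 2003) or departures from normality (Comon, 1994; Gouriéroux, Monfort, and Renne, 2017; Lanne, Meitz, and Saikkonen, 2017). Both methods were designed for linear models.

Kolesár and Plagborg-Møller (2025), henceforth KP, ask what remains without linearity. Their good news is that a local projection on an observed shock or a monotone proxy estimates a positively weighted average of marginal effects. Their bad and ugly news is that heteroskedasticity and non-Gaussianity offer no such guarantee. Must a researcher who doubts linearity measure the shock, or can statistical identification be made equally robust?

This paper shows that it can. We retain the assumptions of a structural vector autoregression (VAR) identified by heteroskedasticity: the shocks are invertible, there are two observed regimes, and all variances may change. We replace linearity by continuity. For a broad class of fat-tailed shocks and generic variance ratios, the data then deliver an instrument for every shock. A local projection on this instrument identifies a positively weighted average of that shock's marginal effects at every horizon. With Student $t$ shocks of common degrees of freedom, it suffices that all variances change by distinct factors, which is essentially the rank condition of the linear model.

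To see the idea, take two shocks that both become more volatile. The volatile regime is most likely when both shocks are large, which happens in four corners of the plane. With Gaussian shocks these corners are linked at every level of probability, because an extreme value of one shock makes up for a zero value of the other. With fat tails, no single shock is ever conclusive evidence about the regime. The high-probability set therefore breaks apart, first along the zero line of one shock and then along that of the other. A nonlinear structural function bends the pieces but cannot reconnect them. Recording the piece in which an observation lies reveals the sign of a shock, much as a narrative proxy would.

For symmetric shocks, the difference of two such indicators is a valid instrument. For skewed shocks it generally is not, and we use a comparison of pairs of observations instead. In both cases the rank condition can be checked in the distribution of the data.

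We also prove a converse for three or more independent symmetric shocks. An estimand that is linear in the outcome and robust to nonlinearity can put weight only on states that our instruments already reach. This set is empty if the shock's distribution does not change, or if a Gaussian shock's variance moves in the same direction. Thus heteroskedasticity and fat tails are both doing necessary work.

Our results concern identification only. Implementation requires a nonparametric estimate of the regime probability, and we do not study its sampling error. The instrument for a shock with a small variance ratio may seldom be nonzero. As in the linear model, naming the shocks requires economic information.

**Literature.** The weighted-average interpretation of projections is due to Yitzhaki (1996), Rambachan and Shephard (2021), and KP. Borusyak and Hull (2024) give a version for instruments. Those papers take the shock or instrument as observed. Brunnermeier, Palia, Sastry, and Sims (2021) combine Student $t$ shocks with volatility regimes in a linear model.

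That a likelihood ratio across regimes eliminates the unknown structural function is the starting point of modern nonlinear independent components analysis (Hyvärinen and Morioka, 2016; Hyvärinen, Sasaki, and Turner, 2019). Morioka, Hälvä, and Hyvärinen (2021) and Virolainen (2026) apply it to VARs. These papers recover the shocks, but need more regimes than shocks. Virolainen, for example, uses $2k+1$ values of the regime variable for $k$ shocks. Montagna (2025) and Montagna and Locatello (2026) use three regimes in recursive models. Duffy and Mavroeidis (2026) identify nonlinear VARs whose equations are additively separable in current variables, lags, and shocks. Barin-Pacela, Ahuja, Lacoste-Julien, and Vincent (2024) recover discretized factors from discontinuities in their density. We need two regimes and none of these restrictions, because we target average effects.

Three of our tools are borrowed. The tree of connected components comes from cluster analysis (Hartigan, 1975). Swapping a coordinate between two observations is familiar from conditional likelihood (Kalbfleisch, 1978; Chamberlain, 1980). Measure-preserving maps are the standard source of non-identification (Hyvärinen and Pajunen, 1999).

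**Outline.** Section 2 sets out the model. Section 3 constructs the instruments, and Section 4 gives the converse. Section 5 concludes. All proofs are in the appendix.

## 2 Nonparametric framework for latent shocks

### 2.1 Model

We observe a stationary series of vectors $\mathbf Y_t$, controls $\mathbf W_t$ such as lags, and a regime indicator $D_t\in\{0,1\}$. The scalar outcome at horizon $h$ is $Y_{t+h}$. The structural model is
$$
\mathbf Y_t=\psi(\varepsilon_t,\mathbf U_t,\mathbf W_t),\qquad Y_{t+h}=\psi_h(\varepsilon_t,\mathbf V_{h,t}). \tag{1}
$$
The vector $\varepsilon_t\in\mathbb R^k$ contains the shocks whose distribution may change with the regime. The vector $\mathbf U_t$ contains any other current shocks, and $\mathbf V_{h,t}$ collects all determinants of the outcome other than $\varepsilon_t$, including future shocks. The functions $\psi$ and $\psi_h$ and the number $k$ are unknown. Write $\mathbf O_t\equiv(\mathbf Y_t,\mathbf W_t)$, and let $\mathcal O$ be its support.

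**Assumption 1.**

(i) Given $(D_t,\mathbf W_t)$, the vector $\varepsilon_t$ is independent of $(\mathbf U_t,\mathbf V_{h,t})$ and has a positive continuous density $f_{D_t}$ on $\mathbb R^k$.

(ii) $P(D_t=1\mid \mathbf U_t,\mathbf W_t)=P(D_t=1\mid\mathbf W_t)\in(0,1)$, and $(\mathbf U_t,\mathbf W_t)$ has connected support.

(iii) $\psi$ is continuous, and $\varepsilon_t=\varphi(\mathbf O_t)$ for some continuous function $\varphi$ on $\mathcal O$.

Part (iii) is invertibility. It allows kinks and arbitrary interactions between shocks and lags, and it does not require $\mathbf U_t$ to be invertible. Some restriction of this kind is unavoidable. Without it, Proposition 4 of KP shows that a symmetric shock with changing scale can always be given a response that is even in the shock.

### 2.2 Causal effects

Fix a shock $j$, and call $\mathbf S_t\equiv(\varepsilon_{-j,t},D_t,\mathbf W_t)$ the state. Let $\Psi_h(x,\mathbf S_t)$ be the expected outcome in that state when $\varepsilon_{jt}$ is set to $x$. By Assumption 1(i), it equals $E[Y_{t+h}\mid\varepsilon_{jt}=x,\mathbf S_t]$. Its derivative in $x$, written $\Psi_h'$, is the marginal effect.

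Adapting a term of Blandhol, Bonney, Mogstad, and Torgovitsky (2022), we call $Z_t$ *weakly causal for shock $j$* if it is a bounded function of $(\varepsilon_t,D_t)$, is not almost surely zero, and satisfies, possibly after a change of sign,
$$
E[Z_t\mid\mathbf S_t]=0,\qquad \omega(x,\mathbf S_t)\equiv E[1\{\varepsilon_{jt}\ge x\}Z_t\mid\mathbf S_t]\ge0\quad\text{for all }x. \tag{2}
$$
The following special case of KP's Lemma 2 explains the name.

**Lemma 1.** *Let Assumption 1 hold, and let $Z_t$ be weakly causal for shock $j$, signed as in (2). Suppose $\Psi_h$ is locally absolutely continuous in $x$, and that $Y_{t+h}$ and $\int_0^{\varepsilon_{jt}}|\Psi_h'(x,\mathbf S_t)|\,dx$ are integrable. Then*
$$
\operatorname{Cov}(Y_{t+h},Z_t)=E\int\omega(x,\mathbf S_t)\,\Psi_h'(x,\mathbf S_t)\,dx. \tag{3}
$$

The weights are the same for every outcome and horizon. Suppose a normalization variable $Y_t^*$, such as a policy rate, satisfies the same conditions and has marginal effect $\Psi_*'>0$. Then the instrumental variable local projection estimand is
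$$
\frac{\operatorname{Cov}(Y_{t+h},Z_t)}{\operatorname{Cov}(Y_t^*,Z_t)}=E\int\bar\omega\,\frac{\Psi_h'}{\Psi_*'}\,dx,\qquad \bar\omega\equiv\frac{\omega\Psi_*'}{E\int\omega\Psi_*'\,dx}. \tag{4}
$$
This is a convex average of relative marginal effects. In a linear model it equals the usual relative impulse response. The task is to find such a $Z_t$ without observing the shocks.

### 2.3 The regime likelihood ratio

Let $L$ be the change in the log odds of the regime upon seeing the current data:
$$
L(\mathbf O_t)\equiv\operatorname{logit}P(D_t=1\mid\mathbf Y_t,\mathbf W_t)-\operatorname{logit}P(D_t=1\mid\mathbf W_t).
$$
This function is identified. Its latent counterpart is $\ell\equiv\log(f_1/f_0)$. Throughout, "component" means connected component.

**Lemma 2.** *Under Assumption 1, $\ell\circ\varphi$ is the unique continuous version of $L$ on $\mathcal O$, and $\varphi$ is onto $\mathbb R^k$. For every open $G\subseteq\mathbb R^k$, the map $C\mapsto\varphi^{-1}(C)$ is a bijection from the components of $G$ to those of $\varphi^{-1}(G)$.*

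Hence the observable set $\{L>c\}$ splits exactly as the latent set $\{\ell>c\}$ does, whatever the structural function.

## 3 The good: heteroskedasticity with fat tails

We first treat symmetric shocks, for which the instrument is simplest. We then remove symmetry and state the main result.

### 3.1 Identification with symmetric shocks

**Assumption 2.** The densities $f_0$ and $f_1$ are even in each coordinate. For every $c$, the set $\{e\in[0,\infty)^k:\ell(e)>c\}$ is connected or empty.

A *fork at level $c$* is a pair of distinct components $A,B$ of $\{L>c\}$ with the following property. For all $c'<c$ close enough to $c$, some component of $\{L>c'\}$ contains $A$ and $B$ but no other component of $\{L>c\}$. In words, one piece splits into exactly two as the threshold reaches $c$. Forks are features of the observable distribution. Define also
$$
c_j\equiv\sup\{\ell(e):e_j=0\}.
$$

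**Proposition 1.** *Let Assumptions 1 and 2 hold. There is a fork at level $c$ if and only if $c<\sup\ell$ and $c=c_j$ for exactly one $j$. In that case the forks at level $c$ partition $\{L>c\}$, and for each of them*
$$
Z_t=1\{\mathbf O_t\in A\}-1\{\mathbf O_t\in B\} \tag{5}
$$
*is weakly causal for shock $j$. After interchanging $A$ and $B$ if necessary, its weights are $\omega(x,\mathbf S_t)=P(\varepsilon_{jt}\ge|x|,\ \mathbf O_t\in A\mid\mathbf S_t)$.*

Every fork in the data therefore isolates a single structural shock, in every model that fits the data and satisfies the assumptions. Forks at different levels isolate different shocks.

**When forks exist.** Suppose the shocks are symmetric and independent within each regime, so that $\ell(e)=\sum_i\ell_i(e_i)$. Suppose each $\ell_i(x)$ is monotone in $|x|$. Then Assumption 2 holds by Lemma 3 in the appendix. Let
$$
M_i\equiv\lim_{x\to\infty}\ell_i(x)-\ell_i(0)\in[-\infty,\infty],
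$$
the most evidence about the regime that shock $i$ can supply. Writing $M_i^+=\max\{M_i,0\}$, we have $c_j=\ell(0)+\sum_{i\ne j}M_i^+$ and $\sup\ell=\ell(0)+\sum_iM_i^+$. So shock $j$ has a fork exactly when
$$
M_j>0,\qquad\text{and}\qquad M_i<\infty,\quad M_i\ne M_j\quad\text{for all }i\ne j. \tag{6}
$$
Shocks with $M_j<0$ are handled by interchanging the regimes, which replaces $L$ by $-L$.

**Example 1.** Let shock $i$ be Student $t$ with $\nu_i$ degrees of freedom, with scale 1 in regime 0 and scale $\rho_i$ in regime 1. Then
$$
\ell_i(x)=-\log\rho_i+\frac{\nu_i+1}{2}\log\frac{\nu_i+x^2}{\nu_i+x^2/\rho_i^2},\qquad M_i=(\nu_i+1)\log\rho_i.
$$
If these numbers are distinct and nonzero, every shock has a fork in $L$ or in $-L$. By contrast, a Gaussian shock with $\rho_i>1$ has $M_i=\infty$. It can have a fork of its own, but it destroys those of all other shocks whose variance rises.

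The instrument need not rely on rare events. Let $k=3$, $\nu_i=4$, and $\rho=(3,1.2,1.2)$. The instrument for the first shock is nonzero whenever $\ell_1(\varepsilon_{1t})-\ell_1(0)>M_2+M_3$. This holds for $|\varepsilon_{1t}|>2.37$, and so on at least 47% of dates in the volatile regime. ∎

**Example 2.** Assumption 2 allows dependence. This matters because shared volatility undermines independence (Montiel Olea, Plagborg-Møller, and Qian, 2022). Let $\varepsilon_t$ be multivariate $t$, with the scales of Example 1. Then $\ell$ is an increasing function of
$$
\frac{\nu+\sum_ie_i^2}{\nu+\sum_ie_i^2/\rho_i^2}.
$$
Its upper level sets are convex in $(e_1^2,\dots,e_k^2)$, so Assumption 2 holds. The ratio is a weighted average of $1,\rho_1^2,\dots,\rho_k^2$. Hence shock $j$ has a fork in $L$ exactly when $\rho_j$ exceeds 1 and every other $\rho_i$. ∎

### 3.2 Identification with skewed shocks

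Without symmetry, the odds of landing in $A$ rather than $B$ can depend on the other shocks, which invalidates (5). Independence offers another way to hold those shocks fixed.

**Assumption 3.** The shocks are independent within each regime, each $\ell_i$ is piecewise monotone with finitely many pieces, and $\sup L<\infty$.

Let $r\equiv\sup L-L$. The maxima of $L$ may lie at infinity, so we describe them by their neighborhoods. A *peak of depth $\delta$* is a nested family $(N(\eta))_{\eta>0}$ in which $N(\eta)$ is a component of $\{r<\delta+\eta\}$ and $\inf_{N(\eta)}r=\delta$ for all small $\eta$. A *summit* is a peak of depth zero. Two summits $N,N'$ *merge at level* $\inf\{\eta:N(\eta)=N'(\eta)\}$.

We compare two collections of peaks, $\mathcal A$ and $\mathcal B$, chosen in either of two ways.

(a) Fix $b>0$, and group the summits that merge strictly below $b$ into clusters. Let $\mathcal A$ and $\mathcal B$ be two clusters that merge at $b$ with each other and with no third cluster. Set $\delta=0$.

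(b) Let $\mathcal A$ consist of all summits, and $\mathcal B$ of all peaks of some depth $\delta>0$. Require that $|\mathcal B|=|\mathcal A|$ and that $\delta$ is not the sum of two positive peak depths, equal or not. If there are several summits, assume also that each $\ell_i$ is quasi-concave on each side of some point.

The last requirement holds whenever each $\ell_i$ is U-shaped or hump-shaped. All the others concern observables.

**Proposition 2.** *Let Assumptions 1 and 3 hold. There are finitely many peaks, and their sets $N(\eta)$ are pairwise disjoint for all small $\eta$. Fix any $\eta$ for which they are disjoint. Let $\mathcal A,\mathcal B$ satisfy (a) or (b), and let $A,B$ be the unions of their respective sets $N(\eta)$. Define*
$$
K(o,o')\equiv1\{o\in A,\ o'\in B,\ r(o)+r(o')<\delta+\eta\}.
$$
*Let $\mathbf O'$ be an independent draw from the distribution of the data in regime $D_t$. Then*
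$$
Z_t=E[K(\mathbf O_t,\mathbf O')-K(\mathbf O',\mathbf O_t)\mid\mathbf O_t,D_t] \tag{7}
$$
*is weakly causal for one of the shocks.*

Conditions (a) and (b) ensure that $A$ and $B$ are separated by just one shock, say $j$. Since $r$ is additive across shocks, swapping all the other shocks between two observations leaves $r(o)+r(o')$ unchanged. Among pairs with $K=1$, the other shocks therefore have the same distribution in both members, while shock $j$ is always higher in the same member. The selected pairs amount to a randomized experiment on shock $j$.

We can now give primitive conditions that cover all shocks at once. Suppose
$$
\varepsilon_{it}=\sigma_i(D_t)R_{it},\qquad \sigma_i(d)>0,\qquad\rho_i\equiv\sigma_i(1)/\sigma_i(0), \tag{8}
$$
where the $R_{it}$ are independent of each other and of $D_t$, with positive, continuously differentiable densities $p_i$. We say that $p_i$ has *regular power tails* if the elasticity $-xp_i'(x)/p_i(x)$ is nondecreasing in $|x|$ on each side of zero and has finite limits $1+\alpha_i^\pm$ at $\pm\infty$. This nonparametric class contains the Student $t$ densities, including two-piece versions with different scales and tail indices on the two sides.

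**Proposition 3.** *Let Assumption 1 and (8) hold, and let every $p_i$ have regular power tails. For all $(\log\rho_1,\dots,\log\rho_k)$ outside a finite union of hyperplanes, Proposition 2 applied to $L$ and $-L$ yields a weakly causal instrument for each of the $k$ shocks. If all the indices $\alpha_i^\pm$ are equal, it suffices that $\rho_1,\dots,\rho_k$ differ from each other and from 1.*

Together with Lemma 1, this identifies a positively weighted average causal effect of every shock at every horizon. The construction uses no knowledge of $\psi$, $k$, $\sigma_i$, or $p_i$. The exceptional hyperplanes do not depend on $\psi$, so the conclusion holds for every structural function allowed by Assumption 1.

## 4 The bad: thin tails and unreachable states

Like a local average treatment effect (Imbens and Angrist, 1994), estimand (4) may cover only some states. This section shows that the limitation is shared by every robust instrument.

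**Equivalent models.** For $\gamma>0$, let $\mathcal T_\gamma$ be the set of smooth diffeomorphisms $T$ of $\mathbb R^k$ that preserve the distributions $f_0$ and $f_1$, equal the identity outside a compact set, and lie within $\gamma$ of the identity in the $C^1$ norm. Replace $\varepsilon_t$ by $T(\varepsilon_t)$, and compose both structural functions with $T^{-1}$. The resulting model satisfies Assumption 1 with the same shock densities and generates identical data. An instrument computed from the data is thus the same random variable in all these models.

Call an integrable $Z$ *sign-preserving for shock $j$* if $E[Zg(\varepsilon_t)]\ge0$ for every bounded measurable outcome function $g$ that is nondecreasing in $e_j$, or if the same holds for $-Z$. This is a minimal requirement for a causal interpretation. Weakly causal instruments meet it, because the upper level sets of $g(\cdot,e_{-j})$ are half-lines.

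Interchanging the regimes if necessary, assume $M_j\ge0$. Define
$$
\mathcal C_j\equiv\Big\{u\in\mathbb R^{k-1}:\ \sum_{i\ne j}\big(\sup\ell_i-\ell_i(u_i)\big)<M_j\Big\},
$$
where $\infty<\infty$ is false. These are the values of the other shocks at which a large enough shock $j$ makes $\ell$ exceed $c_j$.

**Proposition 4.** *Let Assumption 1 hold with $k\ge3$. Suppose the shocks are independent within each regime, with smooth even densities, and that each $\ell_i$ either vanishes identically or has a nonzero derivative throughout $(0,\infty)$. Suppose that, for some $\gamma>0$, an integrable $Z$ is sign-preserving for shock $j$ in every model generated by $\mathcal T_\gamma$. Then*
$$
E[Z\mid\varepsilon_t]=0\quad\text{almost surely on }\{\varepsilon_{-j,t}\notin\mathcal C_j\}.
$$

In particular, an instrument that is weakly causal in all these models has zero weight outside $\mathcal C_j$, since its weights there are nonnegative and average to zero. The result covers all estimands that are linear in the outcome with an integrable instrument. It does not address estimands that are nonlinear in the outcome.

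**Sharpness.** Under (6), take any state with $\varepsilon_{-j,t}\in\mathcal C_j$. The weight formula in Proposition 1 shows that some fork at level $c_j$ has $\omega(x,\mathbf S_t)>0$ for every $x$. The forks thus reach exactly the states that can be reached.

The set $\mathcal C_j$ is empty precisely when $M_j=0$ or some other $M_i=+\infty$. Combining Propositions 1 and 4 gives the following classification.

**Corollary 1.** *Maintain the distributional assumptions of Proposition 4, and let the finite nonzero $M_i$ be distinct. Shock $j$ has an instrument that is weakly causal in all models generated by $\mathcal T_\gamma$ if and only if $M_j\ne0$ and no other shock has an infinite $M_i$ of the same sign.*

Fat tails without heteroskedasticity fail because $M_j=0$. Heteroskedasticity without fat tails fails as soon as two Gaussian variances move in the same direction. These failures occur even if the data come from a linear model, the shock densities are known, and only arbitrarily small departures from linearity are entertained.

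**The shocks are not identified.** If some shock other than $j$ is heteroskedastic, the maps $T$ constructed in the proof can change the $j$th coordinate on a bounded set and leave it unchanged elsewhere. So even under (6), the data do not determine $\varepsilon_{jt}$ up to a monotone transformation. A method that first recovers the shocks could not deliver Proposition 3.

## 5 Conclusion

Robustness to nonlinearity does not require a measured shock or an external proxy. When shocks are invertible and fat-tailed, a single change in volatility generically supplies an instrument for each of them. Local projections on these instruments have the weighted-average interpretation that KP established for observed proxies.

The price is that the instruments must be learned from the regime probability, and that they emphasize dates on which the heteroskedastic shocks are informative about the regime. Proposition 4 shows that the second cost cannot be avoided. Estimation, inference, and the case of unobserved regimes remain open.

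## Appendix A: Proofs

Time subscripts are omitted.

### A.1 Auxiliary lemma

**Lemma 3.** *Let $Q$ be a product of intervals, and let $r(e)=\sum_ir_i(e_i)$ with each $r_i$ quasi-convex on its interval. Then $Q\cap\{r<c\}$ is connected or empty.*

*Proof.* Take $e,e'$ in the set. Let $z_i$ be whichever of $e_i,e_i'$ has the smaller value of $r_i$. By quasi-convexity, $r_i\le r_i(e_i)$ between $e_i$ and $z_i$. So the segment from $e$ to $z$ lies in the set, and likewise the segment from $e'$ to $z$. ∎

### A.2 Proof of Lemma 1

Since $E[Z\mid\mathbf S]=0$ and $Z$ is a function of $(\varepsilon_j,\mathbf S)$, the covariance equals
$$
E\big[Z\{\Psi_h(\varepsilon_j,\mathbf S)-\Psi_h(0,\mathbf S)\}\big]=E\Big[Z\int\big(1\{\varepsilon_j\ge x\}-1\{0\ge x\}\big)\Psi_h'(x,\mathbf S)\,dx\Big].
$$
Apply Fubini's theorem and condition on $\mathbf S$. ∎

### A.3 Proof of Lemma 2

By Bayes' rule and Assumption 1(i)–(ii),
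$$
\operatorname{logit}P(D=1\mid\varepsilon,\mathbf U,\mathbf W)=\operatorname{logit}P(D=1\mid\mathbf W)+\ell(\varepsilon).
$$
The right side is a function of $\mathbf O$, so it also equals $\operatorname{logit}P(D=1\mid\mathbf O)$. Thus $L=\ell\circ\varphi$ almost surely. Continuous functions that agree almost surely agree on the support.

Let $\Omega$ be the support of $(\mathbf U,\mathbf W)$, and put $\Phi(e,u,w)=(\psi(e,u,w),w)$. The support of $(\varepsilon,\mathbf U,\mathbf W)$ is $\mathbb R^k\times\Omega$. By continuity, its image under $\Phi$ is a dense subset of $\mathcal O$, and $\varphi(\Phi(e,u,w))=e$ throughout. In particular, $\varphi$ is onto.

Let $C$ be a component of $G$. It is open, so $\varphi^{-1}(C)$ is open in $\mathcal O$. The connected set $\Phi(C\times\Omega)$ is dense in $\varphi^{-1}(C)$, which is therefore connected. The sets $\varphi^{-1}(C)$ are nonempty, open, connected, and disjoint, and they cover $\varphi^{-1}(G)$. Hence they are its components. ∎

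### A.4 Proof of Proposition 1

By Lemma 2 we may work with $\ell$ on $\mathbb R^k$. If $c\ge\sup\ell$, the set $\{\ell>c\}$ is empty. So let $c<\sup\ell$, and put $J(c)=\{i:c_i\le c\}$.

By Assumption 2, $\{\ell>c\}$ meets each closed orthant in a nonempty connected set. If $i\in J(c)$, it avoids the hyperplane $e_i=0$, so the sign of $e_i$ is constant on each component. If $i\notin J(c)$, it contains a point with $e_i=0$. By symmetry there is such a point in every closed orthant, and it links that orthant to its reflection in coordinate $i$. The components of $\{\ell>c\}$ are therefore indexed exactly by the sign patterns of $(e_i)_{i\in J(c)}$.

For $c'<c$ close to $c$, we have $J(c')=\{i:c_i<c\}$. Each component at level $c'$ then contains $2^{\#\{i:\,c_i=c\}}$ components at level $c$. This proves the characterization of forks and the partition claim.

The two sets in a fork are mirror images in coordinate $j$. Label them so that $e_j>0$ on $A$. Then $Z$ is odd in $e_j$ and $f_d$ is even in $e_j$, so $E[Z\mid\mathbf S]=0$ and $\omega$ is even in $x$. For $x\ge0$ the stated formula for $\omega$ is immediate. Finally, $A$ is nonempty and open, so $Z\ne0$ with positive probability. ∎

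### A.5 Proof of Proposition 2

By Lemma 2 we again work on $\mathbb R^k$. There $r(e)=\sum_ir_i(e_i)$, where $r_i=\sup\ell_i-\ell_i$ is continuous with infimum zero.

**Step 1: Basins.** Cut the line into the smallest possible number of closed intervals on each of which $r_i$ is quasi-convex. Piecewise monotonicity makes this number finite. Call the intervals basins, and call the infimum of $r_i$ on a basin its depth. Each shock has at least one basin of depth zero.

At a cut point $a$, the value $r_i(a)$ strictly exceeds the depths of both adjacent basins. Indeed, if it equaled the depth of the left basin, then $r_i$ would be nonincreasing on that basin. It would then be quasi-convex on the union of the two basins, contradicting minimality. The right basin is treated in the same way.

A box $Q$ is a product of basins. Its depth $\delta(Q)=\inf_Qr$ is the sum of their depths.

**Step 2: Peaks correspond to boxes.** The set $Q(\eta)\equiv Q\cap\{r<\delta(Q)+\eta\}$ is nonempty and connected, by Lemma 3. Let $N_Q(\eta)$ be the component of $\{r<\delta(Q)+\eta\}$ containing it.

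If $Q(\eta)$ meets no other box, it is both open and closed in $\{r<\delta(Q)+\eta\}$, so $N_Q(\eta)=Q(\eta)$. This is the case for all small $\eta$. A point shared with another box has a coordinate at a cut point, and there $r-\delta(Q)$ is bounded below by a positive constant, by Step 1. Hence each box defines a peak of depth $\delta(Q)$, and these peaks have disjoint sets for small $\eta$.

Conversely, let $N$ be a peak of depth $\delta$. Since there are finitely many boxes and the family is nested, some box $Q$ meets every $N(\eta)$. This gives $\delta(Q)\le\delta$. By Lemma 3, $N(\eta)\supseteq Q\cap\{r<\delta+\eta\}$, so $\delta=\inf_{N(\eta)}r\le\delta(Q)$ for small $\eta$. Thus $N=N_Q$.

Finally, suppose $Q(\eta)$ meets another box $Q'$. Then $N_Q(\eta)$ contains $Q'\cap\{r<\delta(Q)+\eta\}$, so it meets $N_{Q'}(\eta)$. For the $\eta$ fixed in the proposition this is excluded, and so $N_Q(\eta)=Q(\eta)$ for every box.

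**Step 3: One shock separates the collections.** We claim that, for some $j$,
$$
\mathcal A=\mathcal A_j\times\mathcal Q,\qquad\mathcal B=\mathcal B_j\times\mathcal Q. \tag{9}
$$
Here $\mathcal Q$ is a collection of boxes in the other coordinates, and $\mathcal A_j,\mathcal B_j$ are collections of basins of shock $j$ on opposite sides of a cut point $a$.

*Case (a).* For zero-depth basins $I,I'$ of shock $i$, let $b_i(I,I')$ be the largest value of $r_i$ at a cut point between them, with $b_i(I,I)=0$. We first show that summits $Q,Q'$ merge at level $\max_ib_i(Q_i,Q_i')$.

For the lower bound, a connected set that meets the interiors of both boxes must cross every intervening cut point, and $r\ge r_i$. For the upper bound, take points in the two boxes with $r<\theta$, and join them by changing one coordinate at a time. While coordinate $i$ moves, $r_i\le\max\{b_i,\theta\}$ by quasi-convexity on each basin. The other terms sum to at most $2\theta$. Now let $\theta\downarrow0$.

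The relations $b_i<b$ and $b_i\le b$ are equivalence relations on zero-depth basins. Clusters are products of classes of the first relation. The summits that merge with $\mathcal A$ at or below $b$ form a product of classes of the second. This product contains $\prod_in_i$ clusters, where $n_i$ counts the classes of the first relation in its $i$th factor.

By (a), $\prod_in_i=2$. So $n_j=2$ for one $j$, and $n_i=1$ for all others. Between the two classes of shock $j$ lies a cut point $a$ with $r_j(a)=b$. No class of the first relation has basins on both sides of $a$. This proves (9).

*Case (b).* A box of depth $\delta$ has exactly one basin of positive depth. Otherwise, split its positive-depth basins into two nonempty groups, and complete each group to a box using zero-depth basins. This would write $\delta$ as the sum of two positive peak depths.

Let $m_i$ count the basins of shock $i$ with depth $\delta$, and $m_i^0$ those with depth zero. Then
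$$
1=|\mathcal B|/|\mathcal A|=\sum_im_i/m_i^0.
$$
Either there is one summit, or every shock has at most two basins. In both cases $m_i>0$ implies $m_i^0=1$. Hence one shock has $m_j=m_j^0=1$, and all others have $m_i=0$. This proves (9).

**Step 4: The swap.** Write $e=(x,u)$ with $x=e_j$. Let $I_A$, $I_B$, and $\Gamma$ be the unions of $\mathcal A_j$, $\mathcal B_j$, and $\mathcal Q$. By Step 2,
$$
A=(I_A\times\Gamma)\cap\{r<\eta\},\qquad B=(I_B\times\Gamma)\cap\{r<\delta+\eta\}.
$$
We have $r\ge0$ everywhere and $r\ge\delta$ on $I_B\times\Gamma$. The constraint on the sum in $K$ therefore implies both individual constraints on $r$. Consequently $K$ equals
$$
\tilde K(x,x';u,u')=1\big\{x\in I_A,\ x'\in I_B,\ u,u'\in\Gamma,\ r_j(x)+r_j(x')+r_{-j}(u)+r_{-j}(u')<\delta+\eta\big\},
$$
where $r_{-j}=\sum_{i\ne j}r_i$. This is symmetric in $(u,u')$.

Fix the regime, and let $(X',U')$ be an independent draw of $(\varepsilon_j,\varepsilon_{-j})$. At $\varepsilon=(x,u)$,
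$$
Z=E\tilde K(x,X';u,U')-E\tilde K(X',x;U',u).
$$
Given $\mathbf S$, the variables $\varepsilon_j$ and $X'$ are i.i.d. and independent of $U'$. By the symmetry of $\tilde K$, the two terms have the same conditional mean. Thus $E[Z\mid\mathbf S]=0$.

The first term vanishes outside $I_A$, and the second outside $I_B$. After a change of sign if necessary, $Z\ge0$ for $x>a$ and $Z\le0$ for $x<a$. So $\omega(x,\mathbf S)\ge0$ for $x\ge a$. For $x<a$ we have $\omega(x,\mathbf S)=-E[1\{\varepsilon_j<x\}Z\mid\mathbf S]\ge0$. Finally, $\tilde K=1$ on a nonempty open set, so $Z$ is not almost surely zero. ∎

### A.6 Proof of Proposition 3

Rescale so that $\sigma_i(0)=1$, and put $\kappa_i(x)=-xp_i'(x)/p_i(x)$. Integrability of $p_i$ forces $\alpha_i^\pm>0$. Differentiating $\log\{p_i(x/s)/s\}$ in $s$ gives
$$
\ell_i(x)=\int_1^{\rho_i}\{\kappa_i(x/s)-1\}\,\frac{ds}{s}.
$$
So $\ell_i$ is bounded and monotone on each half-line, with $\ell_i(0)=-\log\rho_i$ and $\ell_i(\pm\infty)=\alpha_i^\pm\log\rho_i$. Assumption 3 and the last requirement of (b) follow.

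If $\rho_i\le1$, shock $i$ has one basin. If $\rho_i>1$, it has two basins, separated at zero. Their depths are $0$ and
$$
\delta_i=|\alpha_i^+-\alpha_i^-|\log\rho_i,
$$
and the value at the cut point is $r_i(0)=(1+\max\{\alpha_i^+,\alpha_i^-\})\log\rho_i$. Fix $j$ with $\rho_j>1$, and let $i$ range over the other shocks with $\rho_i>1$.

Suppose $\delta_j=0$. By Step 3 of the previous proof, condition (a) holds at $b=r_j(0)$ and selects shock $j$, provided $r_j(0)\ne r_i(0)$ for all $i$ with $\delta_i=0$.

Suppose $\delta_j>0$. Peak depths are the sums of subsets of the $\delta$'s. So condition (b) holds at $\delta=\delta_j$ and selects shock $j$, provided $\delta_j\ne\sum_in_i\delta_i$ for all $n_i\in\{0,1,2\}$.

Each proviso excludes finitely many linear equations in $(\log\rho_1,\dots,\log\rho_k)$, all with a nonzero coefficient on $\log\rho_j$. Shocks with $\rho_j<1$ are treated by interchanging the regimes. Excluding also the hyperplanes $\log\rho_j=0$ proves the first claim. If all tail indices are equal, every $\delta_j$ is zero and the provisos reduce to $\rho_i\ne\rho_j$. ∎

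### A.7 Proof of Proposition 4

Let $f$ be the unconditional density of $\varepsilon$, and put $\zeta(e)=E[Z\mid\varepsilon=e]$. This function is locally integrable, since $f$ is positive and continuous. Each ratio $f_d/f$ is a smooth function of $\ell$.

**Step 1: A differential equation for $\zeta$.** Fix $i\ne j$ and a third index $m$. For a smooth, compactly supported function $\chi$, define the vector field
$$
\xi=f^{-1}\,\nabla\chi\times\nabla\ell.
$$
The gradients and cross product are taken in coordinates $(j,i,m)$, and the other entries of $\xi$ are zero. Then $\operatorname{div}(f\xi)=0$ and $\xi\cdot\nabla\ell=0$, so $\operatorname{div}(f_d\xi)=0$ for both regimes. The flow $T_\tau$ of $\xi$ thus preserves both distributions, and it belongs to $\mathcal T_\gamma$ for small $|\tau|$.

Let $g$ be a smooth bounded function of $e_m$ alone that equals $e_m$ near the support of $\chi$. Both $g$ and $-g$ are nondecreasing in $e_j$. Sign preservation therefore gives $E[Zg(T_\tau(\varepsilon))]=0$ for small $|\tau|$. Differentiating at zero, by dominated convergence,
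$$
0=\int\zeta\,\xi_m f\,de=\int\zeta\,\{\ell_i'(e_i)\partial_j\chi-\ell_j'(e_j)\partial_i\chi\}\,de.
$$
Since $\chi$ is arbitrary, in the sense of distributions we have
$$
\{\ell_i'(e_i)\partial_j-\ell_j'(e_j)\partial_i\}\zeta=0\qquad\text{for all }i\ne j. \tag{10}
$$
If $\ell\equiv0$, then $f_0=f_1$. We may then use the function $e_i$ in place of $\ell$ in the definition of $\xi$, which gives $\partial_j\zeta=0$.

**Step 2: $\zeta$ is even in $e_j$ when $e_{-j}\notin\mathcal C_j$.** If $M_j=0$, Step 1 shows that $\zeta$ does not depend on $e_j$, up to a null set. So let $M_j>0$, and let $H$ index the other shocks with $\ell_i\not\equiv0$. If $H$ is empty, then $\mathcal C_j=\mathbb R^{k-1}$ and there is nothing to prove.

Otherwise, fix the signs of $e_i$ for $i\in H$, and use coordinates $x=e_j$ and $s_i=\ell_i(e_i)$. The $s_i$ range over a product of open intervals. The remaining coordinates are carried along as parameters. Equation (10) becomes
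$$
\{\partial_x-\ell_j'(x)\partial_{s_i}\}\zeta=0,\qquad i\in H.
$$
Subtracting these equations gives $(\partial_{s_i}-\partial_{s_{i'}})\zeta=0$ on $\{x\ne0\}$. The slices on which $s\equiv\sum_{i\in H}s_i$ is constant are convex. Hence, almost everywhere, $\zeta$ depends on the $s_i$ only through $s$. This sum ranges over an interval $(s_-,s_+)$ with $s_+=\sum_{i\ne j}\sup\ell_i$.

As a function of $(x,s)$, $\zeta$ satisfies $\{\partial_x-\ell_j'(x)\partial_s\}\zeta=0$ on all of $\mathbb R\times(s_-,s_+)$. In coordinates $(x,q)$, with $q=\ell_j(x)+s=\ell(e)$, this reads $\partial_x\zeta=0$. For fixed $q$, the variable $x$ ranges over
$$
\{x:\ q-s_+<\ell_j(x)<q-s_-\}.
$$
If $q<c_j=\ell_j(0)+s_+$, the first inequality is automatic, so this set is an interval symmetric about zero. Therefore $\zeta$ is even in $e_j$ almost everywhere on $\{\ell<c_j\}$.

If $u\notin\mathcal C_j$, then $\sup_x\ell(x,u)\le c_j$. The supremum is not attained, because $\ell_j$ is strictly increasing in $|x|$. So the whole line $\{(x,u):x\in\mathbb R\}$ lies in $\{\ell<c_j\}$, which proves the claim.

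**Step 3: Conclusion.** Take $x\in\mathbb R$ and a measurable set $F$ disjoint from $\mathcal C_j$. The outcome functions
$$
g(e)=1\{e_j\ge x,\ e_{-j}\in F\},\qquad\tilde g(e)=-1\{e_j\le-x,\ e_{-j}\in F\}
$$
are both nondecreasing in $e_j$. By Step 2 and the evenness of $f$, we have $E[Z\tilde g(\varepsilon)]=-E[Zg(\varepsilon)]$. Sign preservation forces both to be zero. Since $x$ and $F$ are arbitrary, $\zeta=0$ almost everywhere on $\{e_{-j}\notin\mathcal C_j\}$. ∎
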